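\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\p}{\mathfrak p}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Homogenized Euler--Lagrange equations for rods\\ under physical growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

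\begin{abstract}
We study stationary points, in the sense of Ball, of thin and arbitrarily heterogeneous elastic rods whose energy density may blow up under total compression. In the von K\'arm\'an regime, and in every other regime below the bending scaling, we prove that they converge to stationary points of the homogenized rod model. In the bending regime the same statement is false. It becomes true if the density grows with an exponent $p>3$ and the limit curve has no self-intersections, and neither condition can be omitted. For local minimizers $p>2$ suffices, and self-intersections are allowed.
\end{abstract}

\section{Introduction}

The geometric rigidity estimate of Friesecke, James and M\"uller \cite{FJM02} led to the derivation of a hierarchy of rod models by $\Gamma$-convergence \cite{MoMu03,MoMu04,Sca09}. Oscillating materials were included in \cite{Neu12} in the periodic case, and in \cite{MaVe16,BPV17} without any structural assumption. These results describe global minimizers, and they allow the energy density $W$ to satisfy the physical requirement $W(F)\to\infty$ as $\det F\downarrow0$.

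The theory of stationary points is less complete. Their convergence in the bending regime was proved for homogeneous strips and rods in \cite{MMS07,MoMu08}. For heterogeneous rods it was proved by Bukal, Pawelczyk and Vel\v ci\'c \cite{BPV17} in the von K\'arm\'an regime, and by Pawelczyk \cite{Paw17} in the bending regime. All four papers assume linear growth of $DW$, which excludes the blow-up. Ball \cite{Ball02} found a stationarity condition that is compatible with it. Following work of Mora and Scardia on plates \cite{MoSc12}, Davoli and Mora \cite{DaMo12} treated that condition for homogeneous rods below the bending scaling. Both \cite{BPV17} and \cite{Paw17} point out that their methods do not extend to it. To our knowledge, the bending regime has not been treated under Ball's condition even for a homogeneous material.

The purpose of this paper is to treat heterogeneous rods under Ball's condition in all these regimes. Let $\Omega=(0,L)\times\omega$, let $h$ be the thickness, and write $x=(x_1,x')$, $\hat x=(x_1,hx')$ and $\nabla_h=(\partial_1\,|\,\frac1h\partial_2\,|\,\frac1h\partial_3)$. We consider
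\[
\E^h(y)=\int_\Omega W^h(x,\nabla_hy)\dd x-\int_\Omega f^h\cdot y\dd x,\qquad y=\hat x\ \text{ on }\{0\}\times\omega .
\]
The family $(W^h)$ is an admissible composite material with growth exponent $p\ge2$, as defined in Section \ref{sec:model}. The standard quadratic coercivity is the case $p=2$. We fix $\alpha\ge2$, put $\eps=h^{\alpha-1}$ and $\delta=h^{\alpha-2}$, and consider sequences of clamped deformations with
\begin{equation}\label{eq:bound}
\limsup_{h\downarrow0}\frac1{\eps^2}\int_\Omega W^h(x,\nabla_hy^h)\dd x<\infty .
\end{equation}
Thus $\alpha=2$ is the bending regime and $\alpha=3$ is the von K\'arm\'an regime. For a given $f\in L^2((0,L),\R^3)$ the load is
\[
f^h=\min\{\eps,h^2\}f_1e_1+h\eps\,(f_2e_2+f_3e_3).
\]

Let $H^1_\omega$ be the space of maps in $H^1(\Omega,\R^3)$ that vanish on $\{0\}\times\omega$. For a clamped deformation $y$ of finite energy, the Euler--Lagrange equation
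\begin{equation}\label{eq:EL}
\int_\Omega DW^h(x,\nabla_hy):\nabla_h\varphi\dd x=\int_\Omega f^h\cdot\varphi\dd x
\end{equation}
is meaningful for all $\varphi$ in
\[
\V(y)=\{\varphi\in H^1_\omega:\ \nabla_h\varphi=A\nabla_hy\text{ for some }A\in L^\infty(\Omega,\R^{3\times3})\}.
\]
We call $y$ \emph{Ball stationary} if \eqref{eq:EL} holds for $\varphi=\phi\circ y$ whenever $\phi\in C^1(\R^3,\R^3)$ is bounded, has bounded gradient, and vanishes on $\Gamma_h=\{0\}\times h\omega$. This is the notion used in \cite{MoSc12,DaMo12}. We call $y$ \emph{strongly stationary} if \eqref{eq:EL} holds for all $\varphi\in\V(y)$. Local minimizers in $H^1$ or in $W^{1,p}$ are strongly stationary, however small the neighbourhood in which they minimize (Lemma \ref{lem:var}).

The limit models involve the homogenized quadratic form $Q^0(x_1,a,k)$ of \cite{MaVe16,BPV17}, where $a\in\R$ is the stretch and $k\in\R^3$ is the curvature--torsion vector. We always work along a sequence $h\downarrow0$ for which $Q^0$ exists; every sequence has such a subsequence (Proposition \ref{prop:hom}). Put $Q^0_1(x_1,k)=\min_aQ^0(x_1,a,k)$.

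For $\alpha>2$ define $v^h=(0,v_2^h,v_3^h)$, $u^h$ and $w^h$ by
\[
u^h=\int_\omega\frac{y_1^h-x_1}{\max\{\eps,\delta^2\}}\dd x',\qquad
v_i^h=\int_\omega\frac{y_i^h}{\delta}\dd x',\qquad
w^h=\frac1{\mu(\omega)}\int_\omega\frac{x_2y_3^h-x_3y_2^h}{\eps}\dd x',
\]
where $\mu(\omega)=\int_\omega|x'|^2\dd x'$. For $u,w\in H^1(0,L)$ and $v=(0,v_2,v_3)\in H^2$ with $u(0)=w(0)=0$ and $v(0)=v'(0)=0$, set $\theta=(w,-v_3',v_2')$ and
\[
\E^0_\alpha(u,v,w)=-\int_0^Lf\cdot(ue_1+v)\dd x_1+
\begin{cases}
\int_0^LQ^0_1(x_1,\theta')\dd x_1,&2<\alpha<3,\\[2pt]
\int_0^LQ^0(x_1,u'+\frac12|v'|^2,\theta')\dd x_1,&\alpha=3,\\[2pt]
\int_0^LQ^0(x_1,u',\theta')\dd x_1,&\alpha>3.
\end{cases}
\]
In the first case $u$ is determined by the constraint $u'+\frac12|v'|^2=0$.

\begin{theorem}\label{thm:main}
Let $\alpha>2$, let $(W^h)$ be an admissible composite material, and let $(y^h)$ be Ball stationary points satisfying \eqref{eq:bound}. Then $y^h\to x_1e_1$ in $H^1(\Omega,\R^3)$ and, on a subsequence,
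\[
u^h\wto u,\qquad v^h\to v,\qquad w^h\wto w\qquad\text{in }H^1(0,L).
\]
The limit $(u,v,w)$ is a stationary point of $\E^0_\alpha$.
\end{theorem}

For $\alpha=3$ this removes the hypothesis of linear stress growth from the main theorem of \cite{BPV17}. For $W^h=W$ and $f_1=0$ it is the theorem of \cite{DaMo12}. We admit axial loads because they make buckling possible; without them $\E^0_\alpha$ has only one stationary point.

For $\alpha=2$ the limit energy is defined on frames $R\in H^1((0,L),\SO(3))$ with $R(0)=I$. Writing $R^TR'z=k\times z$ and $\gamma(x_1)=\int_0^{x_1}Re_1$, it reads
\[
\E^0_2(R)=\int_0^L\big(Q_1^0(x_1,k)-f\cdot\gamma\big)\dd x_1 .
\]

\begin{theorem}\label{thm:bend}
Let $\alpha=2$, let $(W^h)$ be an admissible composite material with exponent $p$, and let $(y^h)$ satisfy \eqref{eq:bound}. On a subsequence, $y^h\to\gamma$ in $H^1$ and $\nabla_hy^h\to R$ in $L^2$, with $R$ and $\gamma$ as above. The frame $R$ is a stationary point of $\E_2^0$ in each of the following cases:
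\begin{enumerate}[(i)]
\item the $y^h$ are Ball stationary, $p>3$, and $\gamma$ is injective on $[0,L]$;
\item the $y^h$ are strongly stationary, for instance local minimizers, and $p>2$.
\end{enumerate}
\end{theorem}

One would like to have Theorem \ref{thm:bend} with no more hypotheses than Theorem \ref{thm:main}. This is impossible. Note that for $f=0$ the only stationary point of $\E_2^0$ is $R\equiv I$.

\begin{theorem}\label{thm:sharp}
Let $\alpha=2$, $f=0$, and let $\omega$ be a disc. In each of the following cases there are a homogeneous, isotropic, polyconvex admissible density $W$ with exponent $p$ and a sequence $(y^h)$ satisfying \eqref{eq:bound} whose limit is not a stationary point of $\E_2^0$:
\begin{enumerate}[(a)]
\item $p\ge2$ is arbitrary, the $y^h$ are Ball stationary, and $\gamma(L)=\gamma(0)$;
\item $2\le p\le3$, the $y^h$ are Ball stationary, and $\gamma$ is injective;
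\item $p=2$ and the $y^h$ are strongly stationary.
\end{enumerate}
In (a) and (b), $W(F)=\infty$ for $\det F\le0$ and $W(F)\to\infty$ as $\det F\downarrow0$.
\end{theorem}

The density in (c) is finite everywhere, and the deformations there are not claimed to be local minimizers. We do not know whether Theorem \ref{thm:bend}(ii) holds for local minimizers when $p=2$.

The difficulty in Theorems \ref{thm:main} and \ref{thm:bend} is that homogenization needs test functions oscillating with the material, at arbitrarily small scales, whereas Ball's test functions are functions of $y^h(x)$. An approximate inverse of $y^h$, as constructed in \cite{DaMo12}, does not resolve these scales, and $y^h$ need not be injective. We invert a Lipschitz truncation of $y^h$ instead. This gives an inverse that is exact outside a set of measure $O(\eps^2)$ and has bounded gradient everywhere (Lemma \ref{lem:inverse}). It yields approximate balance laws that hold uniformly over Lipschitz test functions, and from these we recover the orthogonality property on which \cite{BPV17} is based. Lipschitz truncation was used for rods, to control concentrations, in \cite{MMS07,MoMu08}. The estimate of the stress follows \cite{MoSc12}, and the last step is Tartar's method of oscillating test functions \cite{Tar09}.

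Section \ref{sec:prel} contains the hypotheses and preparatory results. Theorems \ref{thm:main} and \ref{thm:bend} are proved together in Section \ref{sec:proof}, and Theorem \ref{thm:sharp} in Section \ref{sec:ex}. The truncation lemma is in the appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
The cross-section $\omega\subset\R^2$ is a bounded Lipschitz domain with $|\omega|=1$ and $\int_\omega x_2=\int_\omega x_3=\int_\omega x_2x_3=0$. We identify functions of $x\in\Omega$ with functions of $\hat x\in\Omega_h=(0,L)\times h\omega$. Then $\nabla_h$ is the gradient in $\hat x$, and Lipschitz constants always refer to $\hat x$. The measure $|\cdot|$ and the norms $\|\cdot\|_q$ refer to $\Omega$ or $(0,L)$. We put $\p=(0,x')$, $\iota(b)=b\otimes e_1$ and $[k]z=k\times z$. A bar over a function denotes its mean over $\omega$, so that $\|\psi-\bar\psi\|_2\le Ch\|\nabla_h\psi\|_2$. For $\xi=(a,k)$ we write $m(\xi)=ae_1+k\times\p$. Finally,
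\[
n=\int_{x_1}^Lf,\qquad n^h=\int_{x_1}^Lf^h,\qquad
\nu_1=\begin{cases}1,&\alpha\ge3,\\0,&\alpha<3,\end{cases}\qquad
\nu_2=\begin{cases}1,&\alpha\le3,\\0,&\alpha>3.\end{cases}
\]

\subsection{The three-dimensional model}\label{sec:model}
A family of Borel functions $W^h:\Omega\times\R^{3\times3}\to[0,\infty]$ is an \emph{admissible composite material with exponent $p\ge2$} if the following hold for all $h$ and a.e.\ $x$, with positive constants $c_1,c_2,c_3$ and a function $r$ that do not depend on $h$ or $x$.
\begin{description}
\item[(H1)] $W^h(x,RF)=W^h(x,F)$ for $R\in\SO(3)$, and $W^h(x,I)=0$.
\item[(H2)] $W^h(x,F)\ge c_1\max\{\dist^2(F,\SO(3)),\dist^p(F,\SO(3))\}$.
\item[(H3)] $W^h(x,\cdot)$ is finite either everywhere or exactly on $\{\det F>0\}$, and it is differentiable where it is finite.
\item[(H4)] $|DW^h(x,I+G)-\A^h(x)G|\le r(|G|)|G|$ for $|G|\le\frac12$. Here $\A^h(x)$ is a symmetric linear operator with $|\A^h|\le c_2$, and $r$ is nondecreasing with $r(0+)=0$.
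\item[(H5)] $|DW^h(x,F)F^T|\le c_3(W^h(x,F)+1)$ wherever $W^h(x,F)<\infty$.
\end{description}
Hypothesis (H4) is the uniform expansion of the stress that is used in \cite{BPV17}. Hypothesis (H5) is Ball's condition; in the presence of (H2) it is weaker than linear stress growth. The form $Q^h(x,G)=\frac12\A^h(x)G:G$ depends only on $\sym G$ and is uniformly comparable to $|\sym G|^2$. In particular $\A^hG=\A^h\sym G$ is a symmetric matrix.

For $y$ of finite energy, $T=DW^h(x,\nabla_hy)(\nabla_hy)^T$ is symmetric by (H1) and integrable by (H5). Moreover,
\begin{equation}\label{eq:TA}
DW^h(x,\nabla_hy):\nabla_h\varphi=T:A\qquad\text{if }\nabla_h\varphi=A\nabla_hy .
\end{equation}
We use the chain rule in the following form. If $\phi:\R^3\to\R^3$ is Lipschitz and $y\in H^1$, then
\begin{equation}\label{eq:chain}
\nabla_h(\phi\circ y)=A\nabla_hy,\qquad\|A\|_\infty\le C\Lip\phi,
\end{equation}
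with $A=0$ on the preimage of any open set on which $\phi$ is constant. Indeed, one can take for $A$ a weak* limit of $\nabla\phi_j(y)$, where the $\phi_j$ are mollifications of $\phi$.

\begin{lemma}\label{lem:var}
Let $y$ be clamped and of finite energy.
\begin{enumerate}[(a)]
\item For $\varphi\in\V(y)$ the function $t\mapsto\E^h(y+t\varphi)$ is differentiable at $0$, and its derivative vanishes if and only if \eqref{eq:EL} holds.
\item If $y$ is Ball stationary, then \eqref{eq:EL} holds for $\varphi=\phi\circ y$ whenever $\phi:\R^3\to\R^3$ is Lipschitz and vanishes on $\Gamma_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is the argument of \cite[Theorem 2.4]{Ball02}. Put $F_t=(I+tA)\nabla_hy$. For $|t|\|A\|_\infty\le\frac12$,
\[
\Big|\frac{\mathrm d}{\mathrm dt}W^h(x,F_t)\Big|=\big|DW^h(x,F_t)F_t^T:A(I+tA)^{-1}\big|\le C\|A\|_\infty\big(W^h(x,F_t)+1\big).
\]
By Gronwall's lemma the difference quotients are dominated by a multiple of $W^h(x,\nabla_hy)+1$.

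(b) Compose each component of $\phi$ with $t\mapsto\operatorname{sgn}(t)\min\{j,(|t|-1/j)_+\}$. The result is bounded and vanishes near $\overline{\Gamma_h}$. Mollifying it at a small scale gives admissible functions $\phi_j$ that converge locally uniformly to $\phi$ and have uniformly bounded gradients. On a subsequence $\nabla\phi_j(y)$ converges weakly* to some $A$, and $\nabla_h(\phi\circ y)=A\nabla_hy$. Since $T\in L^1$, we can pass to the limit using \eqref{eq:TA}.
\end{proof}

\subsection{Rigidity and compactness}
The next lemma is a variant of the approximation results in \cite{MoMu04,MoMu08}.

\begin{lemma}\label{lem:rig}
For small $h$ and every clamped $y\in H^1(\Omega,\R^3)$ there is a Lipschitz map $R:[0,L]\to\SO(3)$ with $R(0)=I$ and
\[
\|\nabla_hy-R\|_2+h\|R'\|_2+h^{3/2}\|R'\|_\infty\le C(\Omega)\,\|\dist(\nabla_hy,\SO(3))\|_2 .
\]
\end{lemma}

\begin{proof}
Divide $[0,L]$ by points $s_j$ with spacing between $h$ and $2h$. Let $I_j\subset[0,L]$ be an interval of length $4h$ that contains $s_j$ and its neighbours, and let $E_j=\int_{I_j\times\omega}\dist^2(\nabla_hy,\SO(3))$. The rigidity theorem \cite[Theorem 3.1]{FJM02}, applied to the mutually similar domains $I_j\times h\omega$, gives rotations $R_j$ with $\int_{I_j\times\omega}|\nabla_hy-R_j|^2\le CE_j$. Hence $h|R_{j+1}-R_j|^2\le C(E_j+E_{j+1})$. The trace inequality on $\Gamma_h$ gives $h|(R_0-I)e_i|^2\le CE_0$ for $i=2,3$. So $h|R_0-I|^2\le CE_0$, and we may take $R_0=I$. Now interpolate the values $R(s_j)=R_j$ along geodesics.
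\end{proof}

Let $(y^h)$ satisfy \eqref{eq:bound}, and let $R^h$ be the corresponding rotations. Define $k^h$, $Y^h$, $z^h$ and $q^h$ by
\[
(R^h)'=\delta R^h[k^h],\qquad Y^h=\int_0^{x_1}R^he_1+hR^h\p,\qquad y^h=Y^h+\eps z^h,\qquad q^h=(R^h)^T(\bar z^h)' .
\]
Then $z^h\in H^1_\omega$, and
\begin{gather}
\nabla_hY^h=R^h\big(I+\eps\,\iota(k^h\times\p)\big),\qquad(\bar y^h)'=R^h(e_1+\eps q^h),\label{eq:Y}\\
\|k^h\|_2+h^{1/2}\|k^h\|_\infty+\|\nabla_hz^h\|_2+\|q^h\|_2\le C.\label{eq:apriori}
\end{gather}
We pass to a subsequence with $k^h\wto k$ and $q_1^h\wto a$ in $L^2(0,L)$, and put $\xi=(a,k)$.

If $\alpha=2$, then $R^h\wto R$ in $H^1$, where $R'=R[k]$. Consequently $\nabla_hy^h\to R$ in $L^2$, $y^h\to\gamma$ in $H^1$, and $\bar y^h\to\gamma$ uniformly.

If $\alpha>2$, then $R^h\to I$ uniformly and $y^h\to x_1e_1$ in $H^1$. Moreover $\delta^{-1}(R^h-I)\wto[\theta]$ in $H^1$, where $\theta=\int_0^{x_1}k$. We insert this in \eqref{eq:Y}, using $R^h_{11}-1=-\frac12|R^he_1-e_1|^2$, and in the identity $y^h=\bar y^h+hR^h\p+\eps(z^h-\bar z^h)$. This gives the convergences stated in Theorem \ref{thm:main}, with
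\begin{equation}\label{eq:uvw}
v'=\theta\times e_1,\qquad w=\theta_1,\qquad u'=\nu_1a-\tfrac12\nu_2|v'|^2,\qquad u(0)=0,\qquad v(0)=0 .
\end{equation}

\subsection{Strain and stress estimates}
Following \cite{BPV17}, we split the strain into a fixed part and a relaxation part. Call $(\psi^h)\subset H^1(\Omega,\R^3)$ a \emph{null sequence} if $\sym\nabla_h\psi^h$ is bounded in $L^2$ and
\[
(\psi_1^h,h\psi_2^h,h\psi_3^h)\to0,\qquad\int_\omega(x_2\psi_3^h-x_3\psi_2^h)\dd x'\to0\qquad\text{in }L^2 .
\]
The strain $G^h$ is defined by $\nabla_hy^h=R^h(I+\eps G^h)$. It is bounded in $L^2$, and
\[
G^h=\iota(k^h\times\p+q^h)+(R^h)^T\nabla_h(z^h-\bar z^h).
\]
The functions $\beta^h=\int_0^{x_1}(k^h-k)$ tend to zero uniformly. Therefore
\[
\psi^h=\beta^h\times\p+\frac1h\int_0^{x_1}\beta^h\times e_1+\int_0^{x_1}(q^h-ae_1)+(R^h)^T(z^h-\bar z^h)
\]
is a null sequence. The first two terms have scaled gradient $\iota((k^h-k)\times\p)+h^{-1}[\beta^h]$, and $\|(R^h)'\|_\infty\|z^h-\bar z^h\|_2\le Ch^{1/2}$. Hence
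\begin{equation}\label{eq:split}
\sym G^h-\sym\big(\iota(m(\xi))+\nabla_h\psi^h\big)\to0\qquad\text{in }L^2 .
\end{equation}
The linearized stress, axial force and moment are
\[
\Sigma^h=\A^hG^h,\qquad N^h=\int_\omega\Sigma^h_{11}\dd x',\qquad M^h=\int_\omega\p\times\Sigma^he_1\dd x' .
\]
On a subsequence $(N^h,M^h)\wto(N,M)$ in $L^2$. Note that $\int_\omega\Sigma^h:\iota(m(\zeta))\dd x'=(N^h,M^h)\cdot\zeta$.

Let $T^h=DW^h(x,\nabla_hy^h)(\nabla_hy^h)^T$. Using (H4) near $\SO(3)$ and (H5) away from it, we get $|T^h|\le C(W^h(x,\nabla_hy^h)+\eps|G^h|)$, as in \cite{MoSc12}. Thus
\begin{equation}\label{eq:Tset}
\int_Z|T^h|\dd x\le C\eps^2+C\eps|Z|^{1/2}\qquad\text{for every measurable }Z\subset\Omega .
\end{equation}

\subsection{Representation of the limit energy}
For $\zeta\in L^2((0,L),\R^4)$ let $\mathcal K^-(\zeta)$ and $\mathcal K^+(\zeta)$ be the infima, over all null sequences, of the lower and the upper limit of
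\[
\int_\Omega Q^h\big(x,\iota(m(\zeta))+\nabla_h\psi^h\big)\dd x .
\]
We quote the following result from \cite[Section 2.5]{BPV17}; it goes back to \cite[Lemma 2.10 and Proposition 2.12]{MaVe16}. It involves only the quadratic forms $Q^h$.

\begin{proposition}\label{prop:hom}
Every sequence $h\downarrow0$ has a subsequence along which
\[
\mathcal K^-(\zeta)=\mathcal K^+(\zeta)=\int_0^LQ^0(x_1,\zeta)\dd x_1\qquad\text{for all }\zeta .
\]
Here $Q^0(x_1,\zeta)=\frac12\A^0(x_1)\zeta\cdot\zeta$ is a measurable family of uniformly bounded and coercive quadratic forms. For each $\zeta$, on a further subsequence, the infimum is attained as a limit by a null sequence $(\psi^h_\zeta)$ with
\begin{equation}\label{eq:relax}
\sym\nabla_h\psi_\zeta^h=\sym\big(\iota((\tau^h)'\times\p)+\nabla_h\vartheta^h\big).
\end{equation}
The functions $\tau^h\in H^1((0,L),\R^3)$ and $\vartheta^h\in H^1(\Omega,\R^3)$ tend to zero in $L^2$, and $|(\tau^h)'|^2$ and $|\nabla_h\vartheta^h|^2$ are equi-integrable.
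\end{proposition}

Passing to a subsequence can only increase $\mathcal K^-$ and decrease $\mathcal K^+$, so it does not change $Q^0$.

\subsection{Variational derivative of the limit energy}
For $\xi,\zeta\in L^2((0,L),\R^4)$ and any null sequence $(\psi^h)$ we have
\begin{equation}\label{eq:bilinear}
\lim_{h\downarrow0}\int_\Omega\A^h\big(\iota(m(\zeta))+\nabla_h\psi^h_\zeta\big):\big(\iota(m(\xi))+\nabla_h\psi^h\big)\dd x=\int_0^L\A^0\zeta\cdot\xi\dd x_1 .
\end{equation}
To see this, use $\psi_\zeta^h+t\psi^h$ as a competitor for $\mathcal K^-(\zeta+t\xi)$, expand both sides in $t$, and let $t\to0$ from either side.

Next we write down the limit Euler--Lagrange equations. For $\alpha>2$ we regard $\E^0_\alpha$ as a function of $(a,\theta)$ by means of \eqref{eq:uvw}. The work of the load is then $\int_0^L(n_1u'+n\cdot v')$. For $\alpha=2$ the variations are $\dot R=[\eta]R$ with $\eta(0)=0$, and they give $\dot k=R^T\eta'$. Hence the limit is stationary provided that
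\begin{gather}
(N,M)=\A^0(a,k),\qquad N=\nu_1n_1,\label{eq:lim1}\\
M=\int_{x_1}^L\big(e_1\times n+\nu_2n_1\,v'\times e_1\big)\quad\text{if }\alpha>2,\qquad
RM=\int_{x_1}^L\gamma'\times n\quad\text{if }\alpha=2 .\label{eq:lim2}
\end{gather}
For $\alpha<3$, the equations \eqref{eq:lim1} say that $a$ minimizes $Q^0(x_1,\cdot,k)$ and that $M=\partial_kQ_1^0(x_1,k)$.

\section{Derivation of the homogenized equations: proof of Theorems \ref{thm:main} and \ref{thm:bend}}\label{sec:proof}

We assume the hypotheses of Theorem \ref{thm:main}, or those of case (i) or (ii) of Theorem \ref{thm:bend}. It remains to prove \eqref{eq:lim1} and \eqref{eq:lim2}. We fix a small $\rho>0$, and let first $h\downarrow0$ and then $\rho\downarrow0$. Constants are independent of $\rho$ and $h$, and $h$ is small depending on $\rho$.

\subsection{Inversion of the deformation}
Apply Lemma \ref{lem:trunc} to $y^h-Y^h$. We obtain a map $\tilde y$ on $\overline{\Omega_h}$ with $\tilde y=\hat x$ on $\Gamma_h$ and
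\[
\Lip(\tilde y-Y^h)\le\rho,\qquad|Z|\le C\eps^2/\rho^2,\qquad\text{where }Z=\{y^h\ne\tilde y\}.
\]
Let $\gamma^h$ be the mean of $\tilde y$ over $\omega$. Since $\|\nabla_h(\tilde y-Y^h)\|_2\le C\eps+C\rho|Z|^{1/2}\le C\eps$, we have
\begin{equation}\label{eq:close}
|\tilde y-\gamma^h-hR^h\p|\le Ch\rho,\qquad|\tilde y-Y^h|\le Ch .
\end{equation}
Almost everywhere outside $Z$ the gradients of $y^h$ and $\tilde y$ agree, so $\eps|G^h|\le C\rho$ there. From (H1), (H4) and \eqref{eq:Tset} we get
\begin{gather}
|DW^h(x,\nabla_hy^h)-\eps R^h\Sigma^h|\le r(C\rho)\,\eps|G^h|\quad\text{a.e.\ in }\Omega\setminus Z,\label{eq:good}\\
\int_Z\big(|T^h|+\eps|G^h|\big)\dd x\le C\eps^2/\rho,\qquad\int_Z|\nabla_hy^h|\dd x\le C\eps^2/\rho^2 .\label{eq:bad}
\end{gather}

\begin{lemma}\label{lem:inverse}
There are $X\in H^1(\Omega,\R^3)$ and $B\in L^\infty(\Omega,\R^{3\times3})$, depending on $h$ and $\rho$, such that:
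\begin{enumerate}[(a)]
\item $\nabla_hX=B\nabla_hy^h$, $|X|+|B|\le C$ and $0\le X_1\le L$;
\item $X=\hat x$ a.e.\ in $\Omega\setminus Z$ and on $\{0\}\times\omega$;
\item $d_h:=\big\|\,|y^h-\gamma^h(X_1)|\,|B|\,\big\|_\infty$ satisfies $d_h\le C$ and $\limsup_{h\downarrow0}\delta d_h\le C\rho^2$;
\item equation \eqref{eq:EL} holds for $\varphi=\phi(X)$ whenever $\phi$ is Lipschitz and vanishes on $\Gamma_h$. It also holds for
\[
\varphi_\eta=\eta(X_1)\times y^h-\int_0^{X_1}\eta'(t)\times\gamma^h(t)\dd t,\qquad\eta\in C^1([0,L],\R^3),\quad\eta(0)=0 .
\]
\end{enumerate}
\end{lemma}

For use in the proof and afterwards, note that
\begin{equation}\label{eq:gradphi}
\nabla_h\varphi_\eta=[\eta(X_1)]\nabla_hy^h+\big(\eta'(X_1)\times(y^h-\gamma^h(X_1))\big)\otimes\nabla_hX_1 .
\end{equation}
Thus (a)--(c) imply $\varphi_\eta\in\V(y^h)$. By \eqref{eq:chain} they also imply $\phi(X)\in\V(y^h)$.

\begin{proof}
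\emph{Step 1: local inverses.} The definition of $Y^h$ and \eqref{eq:apriori} give, for $\hat x,\hat x^*\in\overline{\Omega_h}$,
\[
|\tilde y(\hat x)-\tilde y(\hat x^*)-R^h(x_1)(\hat x-\hat x^*)|\le\big(\rho+Ch^{1/2}+C\delta|x_1-x_1^*|^{1/2}\big)|\hat x-\hat x^*| .
\]
So $\Lip\tilde y\le C$, and there is $\ell_0>0$, independent of $h$ and $\rho$, such that
\begin{equation}\label{eq:bilip}
|\hat x-\hat x^*|\le K|\tilde y(\hat x)-\tilde y(\hat x^*)|
\end{equation}
holds with $K=2$ whenever $|x_1-x_1^*|\le\ell_0$. If $\alpha>2$, it holds for all pairs of points. In case (i) it also holds for all pairs, with $K$ depending on $\gamma$. Indeed, $\tilde y\to\gamma$ uniformly by \eqref{eq:close}, and $|\gamma(x_1)-\gamma(x_1^*)|$ has a positive minimum on $\{|x_1-x_1^*|\ge\ell_0\}$.

Let $J\subset[0,L]$ be a compact interval such that \eqref{eq:bilip} holds on $P=J\times h\overline\omega$, with $K\ge2$. Define $\Xi^J:\R^3\to\R^3$ by the capped McShane formula
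\begin{equation}\label{eq:Xi}
\Xi^J_i(z)=\min\Big\{\max_{\hat x\in P}\hat x_i,\ \min_{\hat x\in P}\big(\hat x_i+2K|z-\tilde y(\hat x)|\big)\Big\}.
\end{equation}
Then $\Lip\Xi^J\le4K$, and $\Xi^J\circ\tilde y$ is the identity on $P$. The map $\Xi^J$ takes values in the smallest coordinate box containing $P$. It is constant on the set $\{z:\dist(z,\tilde y(P))>\diam P\}$.

\emph{Step 2: Ball stationary points.} For $\alpha>2$, and in case (i), take $\Xi=\Xi^{[0,L]}$ and $X=\Xi\circ y^h$. Properties (a) and (b) follow from Step 1 and \eqref{eq:chain}. Since $B=0$ where $|y^h|>C$, we have $d_h\le C$. This proves (c) for $\alpha>2$, because then $\delta\to0$.

In case (i), $\|\nabla_hy^h\|_p\le C$ with $p>3$. By Morrey's inequality, the oscillation of $y^h$ on a piece of the rod of length $h$ is at most $Ch^{1-1/p}$. Hence $\|y^h-\tilde y\|_\infty\to0$. As $|X-\hat x|\le4K|y^h-\tilde y|$, we obtain $d_h\le C\|y^h-\tilde y\|_\infty+Ch\to0$.

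Both test functions in (d) are compositions of $y^h$ with maps of $\R^3$ that vanish on $\Gamma_h$. These maps are Lipschitz, since $\Xi$ is Lipschitz and constant outside a ball. So (d) follows from Lemma \ref{lem:var}(b).

\emph{Step 3: strongly stationary points.} In case (ii) let $\ell=\rho^2$; we may assume $3\ell\le\ell_0$. By Fubini's theorem there are points $0=t_0<\dots<t_{j_*}=L$ with $t_{j+1}-t_j\le\ell$ such that, for $0<j<j_*$, the trace of $y^h$ on $\{t_j\}\times\omega$ lies in $W^{1,p}(\omega)$ and has tangential gradient of $L^p$ norm at most $Ch\ell^{-1/p}$. Since $p>2$, Morrey's inequality on $\omega$ and \eqref{eq:close} give
\begin{equation}\label{eq:section}
|y^h-\tilde y|\le b_h:=Ch\ell^{-1/p}\qquad\text{on these sections.}
\end{equation}
Put $J_j=[t_j-\ell,t_{j+1}+\ell]\cap[0,L]$, take $K=2$, and define $X=\Xi^{J_j}\circ y^h$ on $(t_j,t_{j+1})\times\omega$.

We check that the traces match. Let $\hat x^*$ lie in the section at $t_j$, and let $|z-\tilde y(\hat x^*)|\le b_h$. For both $J=J_{j-1}$ and $J=J_j$, the function in the inner minimum of \eqref{eq:Xi} is at most $\hat x_i^*+4b_h$ at $\hat x^*$. By \eqref{eq:bilip} it is at least $\hat x_i^*+|\hat x-\hat x^*|-4b_h$ at every $\hat x\in P$. So the minimum is attained within distance $8b_h<\ell$ of $\hat x^*$, and the two inner minima agree. For $i=2,3$ the caps agree as well. For $i=1$ they are both inactive if $t_j+\ell\le L$, and both equal to $L$ otherwise. Thus $\Xi^{J_{j-1}}(z)=\Xi^{J_j}(z)$, and $X\in H^1$ by \eqref{eq:section}.

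Properties (a) and (b) follow as before. On the $j$th slab, $X_1\in J_j$, and $B=0$ unless $y^h$ is within distance $4\ell$ of $\tilde y(J_j\times h\overline\omega)$. That set has diameter at most $C\ell$, so $d_h\le C\ell=C\rho^2$. Finally, (d) holds because both test functions belong to $\V(y^h)$.
\end{proof}

\subsection{Balance of forces and moments}

\begin{lemma}\label{lem:force}
If $(\varphi^h)\subset H^1_\omega$ and $|\nabla_h\varphi^h|^2$ is equi-integrable, then
\[
\Lambda^h(\varphi^h):=\int_\Omega R^h\Sigma^h:\nabla_h\varphi^h\dd x-\frac1\eps\int_\Omega f^h\cdot\varphi^h\dd x\to0 .
\]
\end{lemma}

\begin{proof}
First let $\phi:\R^3\to\R^3$ vanish on $\Gamma_h$, with $\Lip\phi\le1$. Test \eqref{eq:EL} with $\phi(X)$ and divide by $\eps$. Outside $Z$ the functions $\phi(X)$ and $\phi(\hat x)$ agree a.e., together with their gradients. On $Z$ we have $|DW^h:\nabla_h(\phi(X))|\le C|T^h|$, by \eqref{eq:TA} and \eqref{eq:chain}. Since $|f^h|\le\eps|f|$, the estimates \eqref{eq:good} and \eqref{eq:bad} give
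\[
|\Lambda^h(\phi)|\le Cr(C\rho)+C\int_Z\big(\eps^{-1}|T^h|+|G^h|+|f|\big)\dd x\le Cr(C\rho)+C\eps/\rho .
\]
The functional $\Lambda^h$ does not depend on $\rho$. So the supremum $\lambda_h$ of $|\Lambda^h(\phi)|$ over all such $\phi$ tends to zero.

Now let $\phi^h_\lambda$ be the truncation of $\varphi^h$ at level $\lambda$ from Lemma \ref{lem:trunc}. Then
\[
|\Lambda^h(\varphi^h)|\le\lambda\lambda_h+C\|\nabla_h(\varphi^h-\phi^h_\lambda)\|_2 .
\]
By equi-integrability the last term tends to zero as $\lambda\to\infty$, uniformly in $h$.
\end{proof}

\begin{lemma}\label{lem:moment}
We have
\[
R^hM^h-\frac1{h\eps}\int_{x_1}^L(\bar y^h)'\times n^h\to0\qquad\text{strongly in }L^1(0,L).
\]
\end{lemma}

\begin{proof}
Let $\eta\in C^1$ with $\eta(0)=0$ and $\|\eta'\|_\infty\le1$. We test \eqref{eq:EL} with $\varphi_\eta$. All error terms below are uniform in $\eta$.

Since $T^h$ is symmetric, the first term of \eqref{eq:gradphi} does not contribute to the left-hand side. Outside $Z$, by \eqref{eq:close}, the second term equals
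\begin{equation}\label{eq:second}
\iota\big(\eta'(x_1)\times(\tilde y-\gamma^h(x_1))\big)=h\,\iota(\eta'\times R^h\p)+O(h\rho).
\end{equation}
On $Z$ its contribution to the integrand is at most $Cd_h|T^h|$. We have $R^h\Sigma^he_1\cdot(\eta'\times R^h\p)=\eta'\cdot R^h(\p\times\Sigma^he_1)$. Therefore \eqref{eq:good} and \eqref{eq:bad} give
\[
\frac1{h\eps}\int_\Omega DW^h:\nabla_h\varphi_\eta\dd x=\int_0^L\eta'\cdot R^hM^h\dd x_1+O\Big(r(C\rho)+\rho+\frac\eps\rho+\frac{\delta d_h}\rho\Big).
\]

The right-hand side of \eqref{eq:EL} equals $\int_\Omega n^h\cdot\partial_1\varphi_\eta$, and $|n^h|\le C\eps$. Outside $Z$, \eqref{eq:second} gives
\[
\partial_1\varphi_\eta=\eta\times\partial_1y^h+h\,\eta'\times R^h\p+O(h\rho).
\]
On $Z$ the same formula holds up to an error $C(1+|\nabla_hy^h|)$. The term containing $\p$ has zero mean over $\omega$. By \eqref{eq:bad},
\[
\frac1{h\eps}\int_\Omega f^h\cdot\varphi_\eta\dd x=\frac1{h\eps}\int_0^L\eta\cdot\big((\bar y^h)'\times n^h\big)\dd x_1+O\Big(\rho+\frac{\eps^2}{h\rho^2}\Big).
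\]
Integrate by parts in the last integral and take the supremum over $\eta$. By Lemma \ref{lem:inverse}(c), the $L^1$ norm in the statement has upper limit at most $C(r(C\rho)+\rho)$. Let $\rho\downarrow0$.
\end{proof}

\subsection{Orthogonality property}
If $\alpha=2$, then $(h\eps)^{-1}(\bar y^h)'\times n^h\to\gamma'\times n$ in $L^2$. If $\alpha>2$, then
\[
\frac{(\bar y^h)'\times n^h}{h\eps}=(\bar y^h)'\times(n_2e_2+n_3e_3)+\min\{h^{\alpha-3},1\}\,n_1\,(v^h)'\times e_1,
\]
which converges in $L^2$ to $e_1\times n+\nu_2n_1v'\times e_1$. The rotations $R^h$ converge uniformly. So Lemma \ref{lem:moment} proves \eqref{eq:lim2}, and it also shows that $M^h\to M$ strongly in $L^1$.

\begin{lemma}\label{lem:orth}
For every $\zeta$, the sequence $(\psi_\zeta^h)$ of Proposition \ref{prop:hom} satisfies $\int_\Omega\Sigma^h:\nabla_h\psi_\zeta^h\dd x\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:relax} and the symmetry of $\Sigma^h$, the integral equals
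\[
\int_0^LM^h\cdot(\tau^h)'\dd x_1+\int_\Omega\Sigma^h:\nabla_h\vartheta^h\dd x .
\]
The sequence $M^h-M$ is bounded in $L^2$ and tends to zero in $L^1$. The sequence $(\tau^h)'$ tends to zero weakly in $L^2$ and has equi-integrable squares. Hence the first term tends to zero.

For the second term, multiply $\vartheta^h$ by $\min\{1,x_1/s_h\}$, where $s_h\to0$ and $\|\vartheta^h\|_2/s_h\to0$. By equi-integrability this changes $\nabla_h\vartheta^h$ by $o(1)$ in $L^2$. So we may assume $\vartheta^h\in H^1_\omega$. The means $\bar\vartheta^h$ tend to zero weakly in $H^1$, hence uniformly, and
\[
\|\nabla_h(R^h\vartheta^h)-R^h\nabla_h\vartheta^h\|_2\le\|(R^h)'\|_2\|\bar\vartheta^h\|_\infty+Ch\|(R^h)'\|_\infty\to0 .
\]
Lemma \ref{lem:force} therefore applies to $\varphi^h=R^h\vartheta^h$. Its load term tends to zero, and the claim follows.
\end{proof}

\subsection{Identification of the limit Euler--Lagrange equations}
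For $g\in L^2(0,L)$ apply Lemma \ref{lem:force} to $\varphi^h=\int_0^{x_1}gR^he_1$. This gives
\[
\int_0^LgN\dd x_1=\lim_{h\downarrow0}\frac1\eps\int_0^Lg\,n^h\cdot R^he_1\dd x_1=\nu_1\int_0^Lgn_1\dd x_1,
\]
so $N=\nu_1n_1$. Now fix $\zeta\in L^2((0,L),\R^4)$, and pass to a subsequence on which $\psi_\zeta^h$ exists. By Lemma \ref{lem:orth}, then \eqref{eq:split} and the symmetry of $\A^h$, and finally \eqref{eq:bilinear},
\begin{align*}
\int_0^L(N,M)\cdot\zeta\dd x_1&=\lim_{h\downarrow0}\int_\Omega\A^hG^h:\big(\iota(m(\zeta))+\nabla_h\psi_\zeta^h\big)\dd x\\
&=\lim_{h\downarrow0}\int_\Omega\A^h\big(\iota(m(\zeta))+\nabla_h\psi_\zeta^h\big):\big(\iota(m(\xi))+\nabla_h\psi^h\big)\dd x=\int_0^L\A^0\xi\cdot\zeta\dd x_1 .
\end{align*}
Thus $(N,M)=\A^0\xi$. This proves \eqref{eq:lim1} and completes the proof of Theorems \ref{thm:main} and \ref{thm:bend}.\qed

\section{Counterexamples in the bending regime: proof of Theorem \ref{thm:sharp}}\label{sec:ex}

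Let $\alpha=2$, $f=0$, and let $\omega$ be the disc of unit area centred at $0$. By \eqref{eq:lim1} and \eqref{eq:lim2}, which are also necessary for stationarity, the only stationary point of $\E_2^0$ is $R\equiv I$. In each example we minimize $\E^h$ under an additional constraint that is preserved by the relevant variations. The minimizers are then stationary by Lemma \ref{lem:var}(a). In (b) and (c) the constraint is imposed on a set of critical capacity and acts as a spring in the limit, like the ``strange term'' of Cioranescu and Murat \cite{CM82}.

For (a) and (b) we use an Ogden material. Let $\lambda_i$ be the singular values of $F$, let $w_q(t)=(t^q-1)/q-\log t$, and put
\[
W_p(F)=\sum_iw_p(\lambda_i)+\sum_{i<j}w_2(\lambda_i\lambda_j)+w_2(\det F)\qquad\text{if }\det F>0,
\]
with $W_p=\infty$ otherwise. Up to a constant this is $\frac1p\sum_i\lambda_i^p+\frac12|\cof F|^2+\frac12(\det F)^2-4\log\det F$, so it is polyconvex and smooth on $\{\det F>0\}$. For $q\ge2$ we have $w_q(t)\ge c\max\{|t-1|^2,|t-1|^q\}$ and $|tw_q'(t)|\le C(w_q(t)+1)$. Hence (H1)--(H5) hold with exponent $p$.

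For (c) we use
\[
W_*(F)=\tfrac12|F-\cof F|^2+(\det F-1)^2=\tfrac12|F|^2+\tfrac12|\cof F|^2+(\det F-1)^2-3\det F .
\]
This density is polyconvex and vanishes exactly on $\SO(3)$. Its quadratic form at $I$ is $\frac12|2\sym G-(\tr G)I|^2+(\tr G)^2$, and it satisfies (H1)--(H5) with $p=2$.

Both densities are bounded below by $c(|F|^p+|\cof F|^2+(\det F)^2)-C$. By Ball's existence theorem \cite{Ball77}, $\E^h$ attains its minimum on every weakly closed class of clamped deformations that contains an element of finite energy.

\subsection{Self-contact: proof of (a)}
Let $y^h$ minimize $\E^h$, with $W=W_p$, subject to $y(L,x')=y(0,x')=h\p$. The constraint is preserved by the variations $y+t\phi\circ y$, because $\phi=0$ on $\Gamma_h$. So $y^h$ is Ball stationary for the rod with one free end. The ring $\gamma+hR\p$ with $R=\exp(2\pi x_1[e_3]/L)$ is a competitor with energy $O(h^2)$, so \eqref{eq:bound} holds. The limit satisfies $\gamma(L)=\gamma(0)$ and is therefore not straight.

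\subsection{Concentration at a point: proof of (b)}
Let $W=W_p$ with $2\le p\le3$, let $Q$ be its quadratic form at $I$, and put
\[
\mathcal B(R)=\int_0^Lq(k)\dd x_1,\qquad q(k)=\min_{\beta\in H^1(\omega,\R^3)}\int_\omega Q(k\times\p\,|\,\partial_2\beta\,|\,\partial_3\beta)\dd x' .
\]
We use the following facts from \cite[Theorem 3.1 and its proof]{MoMu03}. The form $q$ is positive definite. If $\nabla_hy^h\to R$ in $L^2$, then $\liminf h^{-2}\E^h(y^h)\ge\mathcal B(R)$. If $k\in C_c^\infty(0,L)$, then $\lim h^{-2}\E^h(y_0^h)$ can be made arbitrarily close to $\mathcal B(R)$ by taking $y_0^h=\gamma+hR\p+h^2R\beta$, with a suitable smooth $\beta$ that vanishes near both ends.

\emph{Step 1: loops.} Let $E_*>0$ be the minimum of $\mathcal B$ among frames with $\gamma(L)=0$. It is attained at some $R_*$ by the direct method. Suppose that a frame $R$ has $\gamma(s)=\gamma(t)$ with $s<t$. Then $x_1\mapsto R(s)^TR(s+x_1(t-s)/L)$ is a closed competitor with energy at most $\mathcal B(R)$. Hence
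\begin{equation}\label{eq:inj}
\mathcal B(R)<E_*\quad\Longrightarrow\quad\gamma\text{ is injective.}
\end{equation}

\emph{Step 2: the constraint.} We use the coordinates $z=\hat x-Le_1$ and write $D_\sigma=\{z_1=0,\ |z|\le\sigma\}$. Fix $\kappa>0$. Since $p\le3$, there is $\sigma=\sigma_h\in(0,h^2)$ such that
\[
I_h:=\int_\sigma^{h^2}t^{-2/(p-1)}\dd t\qquad\text{satisfies}\qquad I_h^{1-p}=\kappa h^4 .
\]
The integral of the same function over $(h^2/2,Ch)$ is $o(I_h)$. So for small $h$ we have $2\sigma\le h^2$ and, with $p'=p/(p-1)$,
\begin{equation}\label{eq:kernel}
\int_{|z|<Ch}\max\{|z|,\sigma\}^{-2p'}\dd z\le CI_h .
\end{equation}
Let $y^h$ minimize $\E^h$ among clamped deformations with $y=0$ on $D_\sigma$. It is Ball stationary, because $0\in\Gamma_h$. The constants below do not depend on $\kappa$.

\emph{Step 3: upper bound.} Take a frame with $k\in C_c^\infty(0,L)$ such that $b=-R(L)^T\gamma(L)$ satisfies $b_1>|b|/2$. We claim that
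\begin{equation}\label{eq:upper}
\limsup_{h\downarrow0}h^{-2}\E^h(y^h)\le\mathcal B(R)+C_0\kappa|b|^p,
\end{equation}
with $C_0$ independent of the frame. Near the free end, $y_0^h=R(L)(z-b)$. Let $S$ be the linear map that fixes $\{z_1=0\}$ pointwise and sends $b$ to $b_1e_1$. Then $(Sz)_1=z_1$ and $|S|+|S^{-1}|\le C$. With $d=\dist(\cdot,D_\sigma)$, put
\[
\chi(z)=g(d(Sz)),\qquad g(t)=\frac1{I_h}\int_{\min\{t+\sigma,h^2\}}^{h^2}s^{-2/(p-1)}\dd s,\qquad y=(1-\chi)y_0^h .
\]
Then $y$ satisfies the constraint, and $\chi$ is supported in $\{|z|\le Ch^2\}$. Since $d(z)+\sigma\ge\max\{|z|,\sigma\}$, \eqref{eq:kernel} gives
\[
\int_{\Omega_h}|\nabla\chi|^p\dd z\le CI_h^{1-p}=C\kappa h^4 .
\]
On the support of $\chi$ the gradient of $y$ is $F=R(L)\big((1-\chi)I+(b-z)\otimes\nabla\chi\big)$. We have $\nabla d(z)\cdot z\ge0$, because $D_\sigma$ is convex and contains $0$, and $\partial_1d\le0$ for $z_1<0$. Therefore
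\[
\nabla\chi\cdot(b-z)=|g'|\,\nabla d(Sz)\cdot(Sz-b_1e_1)\ge0,\qquad\text{and so}\qquad\det F\ge(1-\chi)^3 .
\]
Convexity of $g$ gives $1-\chi\ge\min\{1,|z_1|/h^2\}$. As $F$ is a rank-one perturbation of a bounded matrix, all its minors are bounded by $C(1+|b||\nabla\chi|)$. Hence
\[
W_p(F)\le C\big(1+|b|^p|\nabla\chi|^p+|\log(1-\chi)|\big).
\]
The integral of this over the support of $\chi$ in $\Omega_h$ is at most $C\kappa|b|^ph^4+Ch^6$. Since $\dd\hat x=h^2\dd x$, this proves \eqref{eq:upper}.

Now open the optimal loop by setting $R_t(x_1)=R_*((1-t)x_1)$. Then $\mathcal B(R_t)\le(1-t)E_*$, and the corresponding vector is $b=tL(e_1+o(1))$ as $t\downarrow0$. Since $p>1$, the right-hand side of \eqref{eq:upper} is less than $E_*$ for small $t$. This remains true when the curvature of $R_t$ is approximated in $L^2$ by functions in $C_c^\infty$. So, for every $\kappa$,
\begin{equation}\label{eq:below}
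\limsup_{h\downarrow0}h^{-2}\E^h(y^h)<E_* .
\end{equation}
In particular \eqref{eq:bound} holds, and every limit curve $\gamma$ is injective by \eqref{eq:inj}.

\emph{Step 4: lower bound.} Let $U=(L-h,L)\times h\omega$. Apply the trace and Poincar\'e inequalities on the half-balls $\{|z|<2^j\sigma,\ z_1<0\}$ contained in $U$, and then on $U$ itself. Since $y^h=0$ on $D_\sigma$, summation gives
\[
\Big|\frac1{h^3}\int_Uy^h\dd z\Big|\le C\int_U\frac{|\nabla y^h|}{\max\{|z|,\sigma\}^2}\dd z\le Ch+CI_h^{1/p'}\big(h^2\E^h(y^h)\big)^{1/p}.
\]
In the last step we used $|F|\le C+CW_p(F)^{1/p}$, H\"older's inequality and \eqref{eq:kernel}. The left-hand side tends to $|\gamma(L)|$. By \eqref{eq:below}, $|\gamma(L)|^p\le CE_*/\kappa$. For large $\kappa$ this gives $|\gamma(L)|<L$, so the limit is not straight.

\subsection{Concentration along a line: proof of (c)}
Let $W=W_*$, $\kappa\ge1$ and $\sigma=h^2\exp(-1/(\kappa h^4))$. Let $y^h$ minimize $\E^h$ among clamped deformations that are constant on the tube $(L/3,2L/3)\times\{|x'|<\sigma\}\subset\Omega$, and call its value there $c_h$. Every $\varphi\in\V(y^h)$ is constant on the tube as well. So $y^h$ is strongly stationary.

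For an upper bound, let $y_0=\gamma+hR\p$ with $R=\exp(\kappa^{1/4}x_1[e_3])$. Then $\E^h(y_0)\le C\kappa^{1/2}h^2$ and $|y_0|\le3\kappa^{-1/4}$ for small $h$. Put
\[
\chi=\min\{1,3x_1/L\}\,\min\big\{1,\kappa h^4\log_+(h^2/|x'|)\big\}.
\]
The support of $\chi$ has measure $O(h^4)$, and $\|\nabla_h\chi\|_2^2\le C\kappa h^2$. The map $(1-\chi)y_0$ is a competitor. On the support of $\chi$ its energy density is at most $C(1+\kappa^{-1/2}|\nabla_h\chi|^2)$, by the same rank-one argument as above. Thus $\E^h(y^h)\le C\kappa^{1/2}h^2$.

For a lower bound, recall that the means of $g\in H^1(\omega)$ over $\{|x'|<\sigma\}$ and over $\omega$ differ by at most $C|\log\sigma|^{1/2}\|\nabla g\|_{L^2(\omega)}$. Apply this to $y^h-Y^h$ on each section, noting that the two means of $Y^h$ coincide. By Lemma \ref{lem:rig}, $\|\nabla_h(y^h-Y^h)\|_2^2\le C\E^h(y^h)$. Hence, for small $h$,
\[
\int_{L/3}^{2L/3}|c_h-\bar y^h|^2\dd x_1\le C|\log\sigma|\,h^2\E^h(y^h)\le C\kappa^{-1/2},
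\]
with $C$ independent of $\kappa$. If the limit were straight, the lower limit of the left-hand side would be at least $L^3/324$. This is impossible for large $\kappa$, and Theorem \ref{thm:sharp} is proved.\qed

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

We need the standard Lipschitz truncation (see \cite[Proposition A.1]{FJM02}, and \cite{MoMu08} for thin domains) in a form that preserves the boundary condition.

\begin{lemma}\label{lem:trunc}
Let $0<h\le1$, $\lambda>0$ and $z\in H^1_\omega$. There is $\phi:\R^3\to\R^3$, vanishing on $\Gamma_h$, such that $\Lip\phi\le\lambda$ and the set $Z=\{x\in\Omega:z(x)\ne\phi(\hat x)\}$ satisfies
\[
\lambda^2|Z|\le C\int_{\{|\nabla_hz|>\lambda/C\}}|\nabla_hz|^2\dd x,\qquad
\|\nabla_h(z-\phi)\|_2^2\le2\int_Z|\nabla_hz|^2\dd x+C\lambda^2|Z| .
\]
The constant $C$ depends only on $\omega$.
\end{lemma}

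\begin{proof}
Extend $z$ to $D=(-L,L)\times h\omega$ as an odd function of $x_1$. Equip $D$ with the maximum of the Euclidean distances on its two factors. Each factor is doubling and supports a weak $(1,1)$-Poincar\'e inequality, with constants that are invariant under scaling. By Fubini's theorem the same is true of $D$, uniformly in $h$. Let $g$ be the maximal function of $|\nabla z|$ relative to $D$; it is even in $x_1$. The usual telescoping argument \cite[Theorem 3.2]{HK00} gives, outside a null set,
\[
|z(\hat x)-z(\hat x^*)|\le C|\hat x-\hat x^*|\big(g(\hat x)+g(\hat x^*)\big).
\]
Taking for $\hat x^*$ the reflection of $\hat x$, we get $|z(\hat x)|\le C|x_1|g(\hat x)$. So the function that equals $z$ on $\{g\le t\}$ and $0$ on $\Gamma_h$ is $Ct$-Lipschitz. Choose $t$ to be a small multiple of $\lambda$, and extend this function to $\R^3$ by McShane's theorem. The first estimate follows from the weak $(1,1)$ bound for the maximal function, applied to the part of $|\nabla z|$ that exceeds $t/2$. The second holds because the two gradients agree a.e.\ outside $Z$.
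\end{proof}

\end{document}
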